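\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sk}{{\sf k}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{center}
{\Large THE M5-BRANE HAMILTONIAN\\[2mm] AT ARBITRARY TENSION}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a phase-space action for the M5-brane, in a general D=11 supergravity background, that is polynomial in two parameters, as are its gauge transformations. The tension vanishes on two branches. One is the known strong-field limit. The other is a fluid of supermembranes, which keeps its coupling to the background 3-form and reduces to the tensionless D4-brane. The tension can be made dynamical without singular gauge transformations. We then show that the bosonic Hamiltonian equations imply a symmetric hyperbolic system for the $\kappa$-symmetry projector, from which the tension is absent. This yields existence and uniqueness of solutions on a time interval independent of the tension, their convergence as the tension goes to zero, and a classification of the smooth limits.
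\end{abstract}

\section{Introduction}

The M5-brane depends on its tension $T$ in a more delicate way than the supermembrane \cite{M2}. Its worldvolume carries a chiral 2-form, and $T$ multiplies the symplectic form of this field as well as its energy. The field equations were found in \cite{HS} and the action in \cite{PST,APPS}. Bergshoeff, Sorokin and Townsend \cite{BST} put the action into Hamiltonian form in a general background, and used the result to make $T$ dynamical. They met three difficulties. A gauge transformation of their covariant Lagrangian is singular on one branch of solutions, the 2-form drops out at $T=0$, and this null limit does not commute with double dimensional reduction to the D4-brane.

The second difficulty has since been avoided by a rescaling of the 2-form. Gibbons and West \cite{GW} and Townsend \cite{T19} obtained in this way a conformal chiral electrodynamics with the stress tensor of a null fluid. Bandos, Lechner and Sorokin \cite{BLS} have recently extended this limit to the complete $\kappa$-symmetric action (see also \cite{B26}). Their action requires a non-degenerate 3-form field strength, and it has no coupling to the background 3-form. It is therefore not the lift of the tensionless D4-brane of \cite{LvU,BT}, which is a fluid of strings of finite tension. Gibbons, Hori and Yi \cite{GHY} suggested that the M-theory analogue of such a fluid should be a fluid of membranes. All of these M5-brane limits were taken in the action or in the field equations. We know of no proof that M5-brane {\sl solutions} converge, or even that their lifetime stays away from zero as $T\to0$.

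In this paper we give a Hamiltonian formulation that is uniform in the tension, both for the action and for its solutions. The action is polynomial in two parameters $\tau$ and $\beta$, with $T=\tau^2\beta$. It is equivalent to that of \cite{BST} when $T\ne0$, it contains that of \cite{BLS} at $\tau=0$, and at $\beta=0$ it describes a fluid of supermembranes. Its reparametrizations and $\kappa$-transformations are polynomial too, and none of the three difficulties remains. The construction separates off a decomposable part of the 3-form flux. The interpretation of such a flux as dissolved membranes is familiar, for example from \cite{HM,BaT}.

Our main result concerns the solutions. The identities responsible for $\kappa$-symmetry turn the bosonic equations, in any background, into a matrix version of the inviscid Burgers equation. This system is symmetric hyperbolic and does not contain $T$. We use it to solve the Cauchy problem uniformly in $T$, and to prove that every smooth zero-tension limit with positive energy density consists of membranes and null geodesics.

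The strategy of enlarging a system until it becomes symmetric hyperbolic was applied to four-dimensional Born-Infeld theory by Brenier \cite{Br}, and Brenier and Yong \cite{BY} used it to justify high-field limits. Duan \cite{Du} found a Burgers-like system for Nambu-Goto branes in flat space. These are the closest precedents. What is new here is a spinorial form of the equations that includes the chiral 2-form, the transverse scalars and the background fields together.

\section{The M5-brane action and its reparametrizations}

The worldvolume coordinates are $\sigma^i=(t,\sigma^a)$, $a=1,\dots,5$, and $m,n,\dots$ are D=11 Lorentz indices, with mostly plus signature. We set $\varepsilon^{012345}=\varepsilon^{12345}=\varepsilon_{12345}=1$. Exterior products are understood, $d$ acts from the left, and $\star$ extracts the coefficient of $dt\,d\sigma^1\cdots d\sigma^5$ from a 6-form. The symbol $\simeq$ means equality up to a total derivative. The vector and spinor parts of the supervielbein pull back to 1-forms $\Pi^m$ and $\psi$. The worldspace metric $g_{ab}=\Pi_a\cdot\Pi_b$ is assumed positive, with determinant $g$. The field strengths of the background potentials and of the worldvolume 2-form $\cA$ are
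\be
R_4=dC_3\,,\qquad R_7=dC_6-\half C_3R_4\,,\qquad H=d\cA-C_3\,.
\ee

Once its chirality constraint is solved, the Lagrangian of \cite{BST} is
\be\label{LT}
L_T=P\cdot\Pi_u-\lambda\cH+T\star\big[\half\,dt\,(i_uH)H+\half HC_3+C_6\big]\,,
\ee
where $u=\pa_t-s^a\pa_a$, $\Pi_u=i_u\Pi$, and
\be\label{ham}
\cH=\half\big(P^2+\half B^{ab}B_{ab}+T^2g\big)\,,\qquad
B^{ab}=\tfrac16T\varepsilon^{abcde}H_{cde}\,.
\ee
The multiplier $s^a$ imposes the vanishing of
\be\label{Ha}
\cH_a=P_a+T^{-1}W_a\,,\qquad P_a=P\cdot\Pi_a\,,\qquad
W_a=\tfrac18\varepsilon_{abcde}B^{bc}B^{de}\,.
\ee
As in \cite{BaT,T19}, we have simplified $\cH$ by subtracting a multiple of $\cH_a$. We shall often use the identity $B^{ab}W_b=0$.

The bivector $B^{ab}$ is the density of membrane charge. If it is to survive as $T\to0$ then $W_a$ must tend to zero, so the dual 3-form must become decomposable. We therefore introduce three scalars $Y^I$, which may be angles, and write
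\be\label{sub}
T=\tau^2\beta\,,\qquad \tau\beta\,\cA=Y^1dY^2dY^3+\beta A\,.
\ee
Then $\tau\beta H=\Omega+\beta h$, where
\be
\Omega=dY^1dY^2dY^3\,,\qquad h=dA-\tau C_3\,.
\ee
The only pole in (\ref{LT}) multiplies $(i_u\Omega)\Omega$, which is zero. Using $\Omega h=dt\,i_u(\Omega h)$ to rearrange the cross terms, we find that $L_T=L-\half\star(\Omega\,dA)\simeq L$, where
\be\label{L}
\boxed{\;L=P\cdot\Pi_u-\lambda\cH+\star\Big[dt\;i_u\big(\Omega+\tfrac\beta2h\big)\,h+\tau\big(\Omega+\tfrac\beta2h\big)C_3+\tau^2\beta\,C_6\Big]\;}
\ee
Here $\cH$ is given by (\ref{ham}) with $T=\tau^2\beta$, and now
\be\label{BHa}
B^{ab}=\tfrac16\tau\,\varepsilon^{abcde}(\Omega+\beta h)_{cde}\,,\qquad
\cH_a=P_a+\star\big[dt\;i_a\big(\Omega+\tfrac\beta2h\big)\,h\big]\,.
\ee
This is our Lagrangian. For $\beta\neq0$ the scalars can be removed locally by the gauge transformation $\delta Y^I=\beta\xi^I$, $\delta A=-\half\epsilon_{IJK}\xi^IdY^JdY^K$.

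Any transformation that is polynomial in $(\tau,\beta)$, and is a symmetry for $\tau\beta\ne0$, is a symmetry for all $(\tau,\beta)$. We may thus look for symmetries of (\ref{LT}), and transfer them to (\ref{L}) by setting $\delta Y=0$ and $\delta A=\tau\delta\cA$. This applies at once to the background superisometries of \cite{BST}. Both actions are also manifestly invariant under time-dependent worldspace diffeomorphisms. We may therefore compute in `comoving' coordinates, in which $s^a=0$ for the configuration being varied. The general formulae follow on replacing $\pa_t$ by the Lie derivative along $u$.

We shall need the general variation of $L_T$. Let $i_\delta$ denote contraction with the variation $\delta Z$ of the superspace coordinates, and put $\alpha=\delta\cA-i_\delta C_3$, so that $\delta H=d\alpha-i_\delta R_4$. Define $H_t=i_tH$ and
\begin{gather}
\Delta=\Pi_t-\lambda P\,,\qquad e=\half\lambda B_{ab}\,d\sigma^ad\sigma^b\,,\qquad
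\cO^{ab}=T^2g\,g^{ab}+B^{ac}B^{bd}g_{cd}\,,\nonumber\\
\cB=\tfrac1{12}\varepsilon_{abcde}B^{ab}d\sigma^cd\sigma^dd\sigma^e+T\,dt\,e\,.\label{defs}
\end{gather}
Thus $\cB=T[H-dt\,(H_t-e)]$. From $d(C_6+\half HC_3)=R_7-\half HR_4$ and $dH=-R_4$ we have
\begin{align*}
\delta\big(C_6+\half HC_3\big)&\simeq i_\delta R_7-\half\alpha R_4+\half H\,i_\delta R_4\,,\\
\delta\big(\half\,dt\,H_tH\big)&=\half\,\delta H\,H+dt\,H_t\,\delta H
\simeq\half\alpha R_4+\half H\,i_\delta R_4+dt\,H_t\,\delta H\,,\\
\lambda\,\delta\cH&=\lambda P\cdot\delta P+\lambda\cO^{ab}\Pi_a\cdot\delta\Pi_b+T\star(dt\,e\,\delta H)\,.
\end{align*}
These combine to give
\begin{align}
\delta L_T\simeq{}&\delta P\cdot\Delta-\delta\lambda\,\cH-\delta s^a\cH_a
+P\cdot\delta\Pi_t-\lambda\cO^{ab}\Pi_a\cdot\delta\Pi_b\nonumber\\
&+\star\big[T\,i_\delta R_7+\cB\,i_\delta R_4+T\,dt\,(H_t-e)\,d\alpha\big]\,.\label{var}
\end{align}

Now take $\delta Z=\zeta\dot Z$ and $\alpha=\zeta e$, for an arbitrary function $\zeta$. Then $\delta\Pi_i=\zeta\dot\Pi_i+\pa_i\zeta\,\Pi_t$ and $i_\delta R_7=0$, while $i_\delta R_4$ is the spatial 3-form $\zeta(dH_t-\dot H)$. After integration by parts, the second line of (\ref{var}) is
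\be
-T\star\big[dt\,(\zeta e\dot H+\half\,d\zeta\,e\,e)\big]
=-\half\zeta\lambda B_{ab}\dot B^{ab}-\lambda^2\pa_a\zeta\,\cO^{ab}\,T^{-1}W_b\,.
\ee
If we choose $\delta P=\zeta\dot P+\lambda\cO^{ab}\pa_a\zeta\,\Pi_b$ then all terms containing $\Pi_t$ cancel, and
\be
\delta L_T\simeq-\zeta\lambda\dot\cH-\lambda^2\pa_a\zeta\,\cO^{ab}\cH_b-\delta\lambda\,\cH-\delta s^a\cH_a\,.
\ee
Hence the action of (\ref{L}) is invariant, for all $\tau$ and $\beta$, under the time reparametrization
\begin{gather}
\delta Z=\zeta\dot Z\,,\qquad \delta Y=0\,,\qquad \delta A=\tau\zeta\,(e+i_tC_3)\,,\qquad
\delta P=\zeta\dot P+\lambda\cO^{ab}\pa_a\zeta\,\Pi_b\,,\nonumber\\
\delta\lambda=\pa_t(\zeta\lambda)\,,\qquad \delta s^a=-\lambda^2\cO^{ab}\pa_b\zeta\,.\label{rep}
\end{gather}

\section{The charge matrix and $\kappa$-symmetry}

The momentum, membrane and fivebrane charges appear together in the M5-brane superalgebra, whose relation to the $\kappa$-symmetry projector was observed in \cite{ST}. The canonical constraints have been studied further in \cite{DR,HK}, and polynomial forms of $\kappa$-symmetry are known for D-branes \cite{KH,BT}. We shall need identities for the charge densities and also for their currents.

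Let $\Gamma_m$ be real $32\times32$ Dirac matrices, so that $\Gamma^0\Gamma_m$, $\Gamma^0\Gamma_{mn}$ and $\Gamma^0\Gamma_{m_1\dots m_5}$ form a basis of the symmetric matrices. Set $\gamma_i=\Pi_i^m\Gamma_m$ and $\sP=P^m\Gamma_m$, and let $\wedge$ denote the antisymmetrized Clifford product. Define
\begin{gather}
\sB=\half B^{ab}\gamma_{ab}\,,\qquad \sB^a=B^{ab}\gamma_b\,,\qquad \sS=-T\gamma_{12345}\,,\nonumber\\
\sS^a=-\tfrac1{4!}T\varepsilon^{abcde}\gamma_{bcde}\,,\qquad
\sS^{ab}=-\tfrac1{3!}T\varepsilon^{abcde}\gamma_{cde}\,,\nonumber\\
Q=\sP+\sB+\sS\,,\qquad \tilde Q=\sP-\sB+\sS\,,\qquad \Lambda^a=\sB^a-\sS^a\,.
\end{gather}
For a spacetime covector $k$ put $\sk=k_m\Gamma^m$ and $k_a=k\cdot\Pi_a$. The products we require are
\begin{gather*}
[\sk,\sB]=2k_a\sB^a\,,\qquad \{\sk,\sS\}=2k_a\sS^a\,,\qquad [\sB,\sS]=0\,,\qquad \sS^2=T^2g\,,\\
\sB^2=-\half B^{ab}B_{ab}-2T^{-1}W_a\sS^a\,,\qquad
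\sB^a\sB-\sS^a\sS=T^{-1}\sS^{ab}W_b-\cO^{ab}\gamma_b\,,\\
\sB^a\sS-\sS^a\sB=-\tfrac14T\varepsilon^{abcde}\gamma_{bc}B_{de}\,,\qquad
\Lambda^a\sP=(B^{ab}+\sS^{ab})P_b-\sP\wedge(\sB^a+\sS^a)\,.
\end{gather*}
By covariance it suffices to check these for $g_{ab}=\delta_{ab}$ and $\sB=b_1\gamma_{12}+b_2\gamma_{34}$. In that case $W_a=b_1b_2\delta_a^5$ and $\sS^a=\gamma_a\sS$, and they follow from the Clifford relations. Adding them, we obtain
\begin{gather}
Q\tilde Q=2\cH-2\cH_a\Lambda^a\,,\qquad \tilde QQ=2\cH+2\cH_a(\sB^a+\sS^a)\,,\label{I1}\\
\Lambda^aQ=K^a+(B^{ab}+\sS^{ab})\cH_b\,,\label{I2}\\
Q\sk+\sk\tilde Q=2k\cdot P-2k_a\Lambda^a\,,\label{I3}
\end{gather}
where
\be
K^a=-\cO^{ab}\gamma_b-\sP\wedge(\sB^a+\sS^a)-\tfrac14T\varepsilon^{abcde}\gamma_{bc}B_{de}\,.
\ee
The function $\cH_a$ enters only through $T\cH_a$ and $B^{ab}\cH_b$. The identities are therefore polynomial in $(P,B,T)$. For any $T$, including zero, their constraint terms vanish when
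\be\label{con}
\cH=0\,,\qquad TP_a+W_a=0\,,\qquad B^{ab}P_b=0\,.
\ee

Consider a variation $\delta Z$ whose vector frame component is zero and whose spinor component is $\kappa$, with $\alpha=0$. The superspace constraints of D=11 supergravity (see e.g.\ \cite{BaT}) give
\be
\delta\Pi^m=\bar\psi\Gamma^m\kappa\,,\qquad
i_\delta R_4=-\bar\psi\gamma^{(2)}\kappa\,,\qquad
i_\delta R_7=-\bar\psi\gamma^{(5)}\kappa\,,
\ee
where $\gamma^{(p)}=\frac1{p!}\gamma_{i_1\dots i_p}d\sigma^{i_1}\cdots d\sigma^{i_p}$. A constant factor is absorbed in the conjugation, and we omit a local Lorentz rotation of $\Pi$, which is compensated by a rotation of $P$. The second sign is a convention for the Dirac matrices, and the third is fixed by $dR_7=-\half R_4R_4$. Equation (\ref{var}) becomes
\be\label{vark}
\delta L_T\simeq\bar\psi_iQ^i\kappa+\delta P\cdot\Delta-\delta\lambda\,\cH-\delta s^a\cH_a\,,
\ee
where
\be\label{cur}
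Q^i={\cal T}^{i}_m\Gamma^m+\half J^{ijk}\gamma_{jk}-\tfrac1{5!}T\varepsilon^{ij_1\dots j_5}\gamma_{j_1\dots j_5}\,,\qquad
J^{ijk}=\tfrac16\varepsilon^{ijki'j'k'}\cB_{i'j'k'}\,,
\ee
with ${\cal T}^t=P$ and ${\cal T}^a=-\lambda\cO^{ab}\Pi_b$. Since $J^{tab}=B^{ab}$ and $J^{abc}=-\half\lambda T\varepsilon^{abcde}B_{de}$, the components of this current are
\be\label{comp}
Q^t=Q\,,\qquad Q^a=\lambda K^a-\Delta^m\Gamma_m\wedge(\sB^a+\sS^a)\,.
\ee
Put $\bar\eta=\bar\psi_t+\lambda\bar\psi_a\Lambda^a$. By (\ref{I1}) and (\ref{I2}), the variation (\ref{vark}) vanishes if, for an arbitrary spinor $\chi$,
\begin{gather}
\kappa=\tilde Q\chi\,,\qquad \delta Y=0\,,\qquad \delta A=\tau\,i_\delta C_3\,,\qquad
\delta P_m=\bar\psi_a\big[\Gamma_m\wedge(\sB^a+\sS^a)\big]\kappa\,,\nonumber\\
\delta\lambda=2\bar\eta\chi\,,\qquad
\delta s^b=-2\bar\eta\Lambda^b\chi-\lambda\bar\psi_a(B^{ab}+\sS^{ab})\kappa\,.\label{kap}
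\end{gather}

To count these transformations, impose (\ref{con}) and choose a Lorentz frame with $\Pi_a^0=0$. The energy density $E=P^0$ is non-zero unless $P$, $B$ and $T$ all vanish. For $\sk=\Gamma^0$, equation (\ref{I3}) reads $Q\Gamma^0+\Gamma^0\tilde Q=2E$, and multiplication by $Q$ on the right gives $Q\Gamma^0Q=2EQ$. The symmetric matrix
\be\label{N}
N=\frac{\Gamma^0Q}{2E}
\ee
therefore satisfies $N^2=N$ and $\tr N=16$, and the image of $\tilde Q$ is the kernel of $N$. We conclude that {\sl for all real $\tau$ and $\beta$ the action of (\ref{L}) has the gauge invariances (\ref{rep}) and (\ref{kap}). They are polynomial in $\tau$ and $\beta$, and on the constraint surface the $\kappa$-symmetry has rank 16 wherever $(P,B,T)\ne0$.}

\section{The Hamiltonian equations and their Cauchy problem}

We now set the fermions to zero. The metric and the potentials $C_3$, $C_6$ may be arbitrary smooth fields, as the supergravity equations will not be needed. In comoving coordinates the equations that follow from (\ref{var}) are (\ref{con}) and
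\be\label{eom}
\Pi_t=\lambda P\,,\qquad d\cB=-TR_4\,,\qquad
D_i{\cal T}^i_m=\star\big(T\,i_mR_7+\cB\,i_mR_4\big)\,,
\ee
where $D_i$ contains the pulled-back spin connection. With $\cB$ defined by (\ref{defs}), these are equations for the embedding, $P$ and $B$ that make sense for every real $T$. For $T\neq0$ they are equivalent to the field equations of (\ref{LT}). By polynomiality, they are consequences of the field equations of (\ref{L}) for all $\tau$ and $\beta$.

We take spacetime to be $\mathbb R\times\mathbb T^5\times\mathbb R^5$, with coordinates $x=(t,\sigma^a,y^r)$ and spacelike surfaces of constant $t$. We use the Monge gauge, in which the brane is a graph $y(t,\sigma)$. Choose an orthonormal coframe $\vartheta^m$ with $\vartheta^0=n\,dt$, $n>0$. Then $\Pi^0_a=0$ and $\lambda=n/E$. We call smooth initial data $(y,P,B)$ {\sl admissible} if they have $E>0$ and satisfy (\ref{con}) and the spatial part of $d\cB=-TR_4$.

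The first step is to write (\ref{eom}) as a balance law for the vector density $Q^i$. Since $D_{[i}\gamma_{j]}=0$, only the coefficients in (\ref{cur}) contribute to its divergence, and
\be
D_iQ^i=\Big(\tfrac1{6!}I^{n_1\dots n_6}R_{mn_1\dots n_6}-\tfrac16J^{npq}R_{mnpq}\Big)\Gamma^m
-\tfrac1{48}I^{mnp_1\dots p_4}R_{p_1\dots p_4}\Gamma_{mn}\,.
\ee
Here $J^{mnp}$ and $I^{m_1\dots m_6}$ are the push-forwards of $J^{ijk}$ and $T\varepsilon^{i_1\dots i_6}$. They can be read off linearly from the matrices $Q^m=\Pi^m_iQ^i$. The connection term $\frac14\omega_m{}^{np}[\Gamma_{np},Q^m]$ is also linear in these matrices. Thus, in any worldvolume coordinates,
\be\label{bal}
\pa_i(\Gamma^0Q^i)=\ell_m(\Gamma^0Q^m)\,,
\ee
where the $\ell_m(x)$ are linear maps on symmetric matrices that depend only on the background.

The second step is to express the currents in terms of the densities. For a covector $k$, equations (\ref{comp}), (\ref{I2}) and (\ref{I3}) give
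\be\label{flux}
k_mQ^m=\lambda\,(k\cdot P+k_a\Lambda^a)\,Q=\lambda\,\big(2k\cdot P-\half Q\sk\big)\,Q\,.
\ee
All explicit reference to $T$, and to the tangent plane of the brane, has disappeared from the last expression. Introduce the symmetric matrix $\rho(k)=n\,\sk\,\Gamma_0$, and define
\be\label{M}
v(k)=\tfrac1{16}\tr\big(N\rho(k)\big)\,,\qquad M(k)=2v(k)N-N\rho(k)N\,.
\ee
Then $v(k)=\lambda\,k\cdot P$, and (\ref{flux}) states that $\Gamma^0k_mQ^m=2EM(k)$. Write $v^a=v(d\sigma^a)$, $v^r=v(dy^r)$, $M^a=M(d\sigma^a)$ and $\Sigma=\ell_m(M(\vartheta^m))$. In the Monge gauge (\ref{bal}) becomes
\be\label{cons}
\pa_t(EN)+\pa_a(EM^a)=E\,\Sigma\,.
\ee

Multiply (\ref{cons}) by $1-N$ on the left and by $N$ on the right. We have $M^a=NM^a=M^aN$ and $(1-N)\pa_iN=(\pa_iN)N$. The derivatives of $E$ therefore drop out, and $(1-N)\pa_aM^a=(\pa_aN)M^a$. This leaves $\dot NN+(\pa_aN)M^a=(1-N)\Sigma N$. Adding the transpose, and including the equation for $y$ contained in $\Pi_u=\lambda P$, we arrive at
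\be\label{hyp}
\boxed{\;\dot N+\{M^a,\pa_aN\}=\{N,\Sigma\}-2N\Sigma N\,,\qquad \dot y^r+v^a\pa_ay^r=v^r\;}
\ee
The trace of (\ref{cons}) is a linear equation that then determines $E$:
\be\label{E}
\dot E+\pa_a(Ev^a)=\tfrac1{16}E\tr\Sigma\,.
\ee
The coefficients in (\ref{hyp}) are smooth in $x$ and polynomial in $N$, so they are defined for all symmetric $N$. For symmetric $M$, the map $X\mapsto\{M,X\}$ is symmetric with respect to the inner product $\tr(XX')$. Hence {\sl (\ref{hyp}) is a closed symmetric hyperbolic system for $z=(y,N)$. It does not contain the tension, and it holds for every solution of (\ref{con}) and (\ref{eom}) with $E>0$, whatever the value of $T$.}

We shall use two standard results \cite{Kato,Taylor}. They concern systems $A^0\dot z+A^a\pa_az=r$ on $\mathbb T^5$, with coefficients smooth in $(t,\sigma,z)$, symmetric $A^i$ and positive $A^0$.
\begin{itemize}
\item[(a)] Smooth data have a unique smooth solution for a time bounded below in terms of their Sobolev $H^4$ norm. The solution continues for as long as its $C^1$ norm is bounded.
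\item[(b)] Let $z$ be a smooth solution on $[0,t_1]$, and let $z_j(0)\to z(0)$ in $C^\infty$. Then $z_j$ exists on $[0,t_1]$ for large $j$, and $\sup_t\|z_j-z\|_{H^k}\le C_k\|z_j(0)-z(0)\|_{H^k}$ for each $k\ge4$.
\end{itemize}
Uniqueness for the M5-brane, at any $T$, follows from (a), because $z$ and $E$ determine $Q=2E\Gamma_0N$ and hence $P$ and $B$. Existence needs a further argument. The system (\ref{hyp}) has more unknowns than the M5-brane, and we must show that admissible data remain admissible.

Fix $T\ne0$, and consider the variables $U=(y,w,p,f)\in\mathbb R^{45}$. Here $w^r_a$ stands for $\pa_ay^r$, $p_r=P\cdot\pa/\pa y^r$, and $f$ is the spatial part of $H+C_3$. They determine $\Pi_a$ and $B$ algebraically, and (\ref{con}) then determines the rest of $P$, with $E>0$. We thus have a smooth map $z=\Phi(t,\sigma,U)$. Admissible data correspond to smooth functions $U(\sigma)$ in the {\sl linear} space
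\be
{\cal V}=\{\,U:\ w=dy\,,\ df=0\,\}\,.
\ee
The map $U\mapsto\Phi$ is an immersion, because it has a smooth left inverse. Indeed, the five-vector part of $Q$ gives $-T$ when contracted with $d\sigma^1\cdots d\sigma^5$, so $z$ determines $E$ and hence $Q$. The five-vector, two-vector and vector parts of $Q$ then give $w$, $f$ and $p$.

For $U\in{\cal V}$ at a time $t_0$, the first equation of (\ref{eom}) fixes $\lambda$, $s^a=-v^a$ and $\dot y$, and we put $\dot w=d\dot y$. The second gives $\dot f$ as an exact form. The components of the third along $\pa/\pa y^r$ give $\dot p$. This defines a velocity ${\cal X}(U)\in{\cal V}$.

Along the line $U+(t-t_0){\cal X}(U)$, the other six components of the third equation also hold at $t_0$. To see this, use the Noether identities of (\ref{rep}) and of the worldspace diffeomorphisms. They express the components along $\Pi_u$ and $\Pi_a$ in terms of the first two equations, their space derivatives, and derivatives of the constraints. The constraints vanish identically along the line, and the other terms vanish at $t_0$.

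Our derivation of (\ref{hyp}) used (\ref{eom}) at a single time, so it applies at $t_0$. If we abbreviate (\ref{hyp}) as $\dot z+{\cal M}^a\pa_az={\cal R}$, and put $\Phi'=\pa\Phi/\pa U$, the result is
\be
\Phi'{\cal X}(U)+{\cal M}^a\Phi'\pa_aU={\cal R}-\pa_t\Phi-{\cal M}^a\pa_a\Phi\,,\qquad U\in{\cal V}\,,
\ee
where $\pa_t\Phi$ and $\pa_a\Phi$ are taken at fixed $U$. Multiplication by the transpose of $\Phi'$ shows that ${\cal X}$ agrees on ${\cal V}$ with an operator
\be
{\cal Y}(U)=(A^0)^{-1}\big(r-A^a\pa_aU\big)\,,\qquad
A^0=\Phi'^{\sf T}\Phi'>0\,,\qquad A^a=\Phi'^{\sf T}{\cal M}^a\Phi'\,,
\ee
in which $r$ contains no derivatives of $U$. The system $\dot U={\cal Y}(U)$ is symmetric hyperbolic, and ${\cal Y}$ maps smooth elements of ${\cal V}$ into ${\cal V}$.

For a short time, the solution of this system is the limit of the solutions of $\dot U=J_\epsilon{\cal Y}(J_\epsilon U)$, where $J_\epsilon$ is convolution with an even mollifier. This is the Friedrichs construction \cite{Taylor}. Its energy estimates, weighted by $A^0(J_\epsilon U)$, are uniform in $\epsilon$ because $\pa_a[J_\epsilon,A^0]$ is bounded on $L^2$ in terms of the $C^1$ norm of $A^0$. Now $J_\epsilon$ preserves ${\cal V}$, so the approximations stay in ${\cal V}$, and so does their limit. It therefore solves the M5-brane equations. By uniqueness and repetition of the argument, it does so for as long as it exists.

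The lifetime obtained in this way might depend on $T$. Suppose, however, that the solution of (\ref{hyp}) with the same data is smooth on $[0,t_1]$. It coincides with $\Phi(U)$ while $U$ exists. By (\ref{E}), $E$ is bounded with all its derivatives on $[0,t_1]$. The same is then true of $Q$ and of $U$, so by (a) the solution $U$ extends to $t_1$.

We have proved that {\sl for $T\ne0$, admissible data determine a unique smooth M5-brane, which exists for as long as the corresponding solution of (\ref{hyp}). Its lifetime has a lower bound that depends only on the background and on the $H^4$ norm of $(y,N)$ at $t=0$, and not on the tension.}

\section{Dynamical tension and the null limits}

Let $T_j\to0$ with $T_j\neq0$, and let admissible data $(y,P,B)_j$ converge in $C^\infty$ to data with $E>0$. Then the $z_j(0)$ converge too. Let $[0,t_1]$ be any interval on which the solution $z$ of (\ref{hyp}) with the limiting data is smooth. Such intervals exist by (a). All the $z_j$ obey the same system as $z$, so (b) applies, and the M5-brane solutions exist on $[0,t_1]$ for large $j$. The $E_j$ solve (\ref{E}) with convergent coefficients and data, so they converge at the same rate, and hence so do the $Q_j$. Time derivatives converge by the equations. We may therefore pass to the limit in (\ref{con}) and (\ref{eom}).

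It remains to interpret these equations at $T=0$. In comoving coordinates $\cB$ is then a spatial form, and $d\cB=0$ says that it is closed and independent of time. At a point where $B=0$, the tensor $\cO^{ab}$ vanishes together with its first derivatives. Hence $D_tP=0$ and $P^2=0$, and the point moves on a null geodesic.

Where $B\ne0$, the constraint $W_a=0$ makes $\cB$ decomposable. Since it is also closed, there are local comoving coordinates with $\cB=d\sigma^3d\sigma^4d\sigma^5$, so that $B^{12}=1$ is the only independent component. Then $\half B^{ab}B_{ab}$ is the determinant ${}^2g$ of the metric in the $(\sigma^1,\sigma^2)$ directions, $\cO^{ab}$ is its matrix of cofactors, and $P_1=P_2=0$. No derivatives along $\sigma^3,\sigma^4,\sigma^5$ remain. For each value of these coordinates we have the equations and constraints of the membrane Lagrangian
\be\label{m2}
L_{M2}=P\cdot\Pi_t-s^1P_1-s^2P_2-\half\lambda\,(P^2+{}^2g)-(C_3)_{t12}\,,
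\ee
in the gauge $s^1=s^2=0$.

To summarize, {\sl if admissible data converge smoothly as $T\to0$, with positive limiting energy density, then the M5-brane solutions $(y,P,B)$ converge smoothly on every closed interval on which the limit stays smooth. The limit is foliated by membranes where $B\neq0$ and consists of null geodesics where $B=0$. If $T$ and the error in the data are $O(\epsilon)$ in every $C^k$ norm, so is the error in the solution.}

Both possibilities are realized by (\ref{L}). Fix $(y,p,Y,A)$ at $t=0$, and solve $\cH_a=\cH=0$ for the rest of $P$. By (\ref{BHa}), the resulting data depend smoothly on $(\tau,\beta)$ as long as $E>0$.

Take first $\beta=1$, $Y=0$ and $\tau=\sqrt T\to0$. The Lagrangian becomes
\be\label{tau0}
L_{\tau=0}=P\cdot\Pi_u-\half\lambda P^2+\half\star\big[dt\,(i_uh)\,h\big]\,,\qquad h=dA\,.
\ee
This is the limit of \cite{GW,T19}. Where $h$ is non-degenerate, elimination of $P$, $s^a$ and $\lambda$ gives the action of \cite{BLS} in the temporal gauge. Solutions converge with an error $O(\sqrt T)$. So does the spatial part of $h$, because $d\cB=-TR_4$ makes its Lie derivative along $u$ of order $\tau$. We need only $E>0$, and not the non-degeneracy of $h$. Where $h$ degenerates we have $P_a=P^2=0$, so the six-dimensional induced metric degenerates, as for an ordinary null brane. Both kinds of point can occur in one smooth solution.

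Take next $\tau=1$ and $\beta=T\to0$. The Lagrangian becomes
\be\label{beta0}
L_{\beta=0}=P\cdot\Pi_u-\half\lambda\big(P^2+\half B^{ab}B_{ab}\big)+\star\big[dt\,(i_u\Omega)(dA-C_3)+\Omega\,C_3\big]\,,
\ee
with $B$ dual to $\Omega$. If the spatial part of $\Omega$ is nowhere zero then $E>0$ automatically, and solutions converge with an error $O(T)$. The argument leading to (\ref{m2}) also applies in superspace, by (\ref{var}), so (\ref{beta0}) describes a fluid of supermembranes. For $Y=(\sigma^3,\sigma^4,\sigma^5)$ the three remaining constraints are $h_{12c}=-P_c$, $c=3,4,5$. They can be solved locally for $A_{2c}$, so they place no local restriction on the family of membranes.

This second limit commutes with double dimensional reduction. To exhibit this, take the bosonic action in the vacuum, with $\tau=1$ and $\beta=T$. Identify one spacetime coordinate with $\sigma^5$, and let nothing else depend on $\sigma^5$. Write $A=A'+V d\sigma^5$, $F=dV$ and $D^\mu=B^{\mu5}$, for $\mu=1,\dots,4$. Then $B^{\mu\nu}=\half T\varepsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$, so $W_\mu=TF_{\mu\nu}D^\nu$ and $W_5=T^2\,{\rm Pf}\,F$. The kinetic term in (\ref{L}) is $D^\mu F_{t\mu}$, up to multiples of the exact forms $\Omega F$ and $dA'F$. Elimination of $P_5$ gives
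\begin{align}
L\simeq{}&P\cdot\dot X+D^\mu F_{t\mu}-s^\mu\big(P\cdot\pa_\mu X+F_{\mu\nu}D^\nu\big)\nonumber\\
&-\half\lambda\big[P^2+g_{\mu\nu}D^\mu D^\nu+T^2\det(g_{\mu\nu}+F_{\mu\nu})\big]\,,
\end{align}
where $X$ and $P$ are now ten-dimensional. This is the phase-space Lagrangian of the D4-brane \cite{LvU,BT}, with the Gauss law solved by taking $D^\mu$ dual to $\Omega+T\,dA'$. The formula holds also at $T=0$, where it is the Lagrangian of the tensionless D4-brane with its electric flux lines labelled by the $Y^I$.

Finally, we make the tension dynamical. Set $\tau=1$, let $\beta=T$ be a field, and introduce a 5-form $A_5$ as in \cite{BLT,BST}:
\be\label{dyn}
L'=L+\star(A_5\,dT)\,.
\ee
The $A_5$ equation makes $T$ an integration constant, and the $T$ equation determines $dA_5$. Under (\ref{rep}) or (\ref{kap}), with $\delta T=0$, the variation of $L$ is a total derivative plus terms that contain derivatives of $T$. After integration by parts these take the form $j^i\pa_iT$, with $j^i$ polynomial in $T$ and its derivatives. They are cancelled by a variation of $A_5$ dual to $j^i$.

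Manifest worldvolume covariance is restored by replacing $t$ by the auxiliary scalar $\phi$ of \cite{PST}, and taking $u$ to be any vector field with $i_ud\phi=1$. In $\cH$ one replaces $B^{ab}$ by $\frac16\varepsilon^{kiji'j'k'}\pa_k\phi\,(\Omega+Th)_{i'j'k'}$, and $g$ by the contraction of $\pa_i\phi\,\pa_j\phi$ with the cofactor matrix of $g_{ij}$. The result is a scalar density that reduces to (\ref{dyn}) for $\phi=t$. Subtracting from (\ref{rep}) the diffeomorphism along $\zeta u$ gives a symmetry with $\delta\phi=-\zeta$ and $\delta Z=0$. This is the transformation that became singular in \cite{BST}, and it is now polynomial. Thus {\sl the covariant form of (\ref{dyn}) has non-singular gauge transformations for either sign of $T$ and for $T=0$, where it describes the supermembrane fluid.} No branch of solutions has to be discarded. The price is that the Lagrangian is of first order and contains the three extra scalars.

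\section{Discussion}

The Lagrangian (\ref{L}) extends the M5-brane Hamiltonian of \cite{BST} to both branches of zero tension, and the system (\ref{hyp}) controls its bosonic solutions uniformly. In the Minkowski vacuum the equation for $N$ decouples from $y$ and is simply
\be
\dot N+\big\{2v^aN-N\Gamma^0\Gamma^aN\,,\,\pa_aN\big\}=0\,,\qquad
v^a=\tfrac1{16}\tr\big(N\Gamma^0\Gamma^a\big)\,.
\ee
The M5-brane, the membrane fluid and the null fluid all solve this one equation, and differ only in their initial data. Equations (\ref{con}) and (\ref{eom}) are unchanged by a common rescaling of $P$, $B$, $T$ and $\lambda^{-1}$. The limits therefore also describe a brane of fixed tension at high energy density.

The restriction to a finite time interval cannot be removed. In the limit (\ref{tau0}), take $y=0$, a constant flux with $P_a$ non-zero and along $\sigma^1$, and a transverse momentum $p(\sigma^1)$ of non-constant magnitude. Then $v^1$ is non-constant and periodic, and obeys $\dot v^1+v^1\pa_1v^1=0$, so a caustic forms. Our results say nothing about an M5-brane of small tension beyond that time.

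Our results on the action include the fermions, but those on solutions are for the bosonic fields, and for periodic graphs. The matrices $\Gamma^0Q^i$ are also the coefficients of the Dirac operator in (\ref{vark}), which suggests that the uniform estimates should extend to the fermions. We have not proved this. Nor have we considered the quantization of the flux and of the tension, which will restrict the parameters $\tau$ and $\beta$ in the quantum theory.

\end{document}
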